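\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{key}[definition]{Key Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\wF}{\widetilde{F}}

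\begin{document}

\title{Proper holomorphic images of balanced domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complex manifold is a proper holomorphic image of a bounded pseudoconvex balanced
domain if and only if it is biholomorphic to a bounded pseudoconvex quasi-balanced domain. If real
weights are allowed, the class of bounded weighted balanced domains is closed under proper images,
with no assumption of pseudoconvexity or boundary regularity. The same method shows that a manifold
that is a proper image of a bounded convex domain with $\mathcal{C}^2$ boundary is a contractible
bounded domain in $\Cn$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

Which complex manifolds are proper holomorphic images of bounded balanced domains? Our main
theorem addresses this problem.

\begin{theorem}\label{T:main}
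Let $D\subset\Cn$ be a bounded balanced domain or, more generally, a bounded weighted balanced
domain. Let $F:D\to Y$ be a proper holomorphic map onto a complex manifold. Then $Y$ is
biholomorphic to a bounded weighted balanced domain in $\Cn$. If $D$ is pseudoconvex, then $Y$ is
biholomorphic to a bounded pseudoconvex quasi-balanced domain.
\end{theorem}

The terminology is as follows. Let $A$ be a diagonal matrix with positive entries. A domain
$D\ni0$ is \emph{$A$-balanced} if $e^{-sA}D\subset D$ whenever $\re s\geq0$. It is \emph{weighted
balanced} if this holds for some $A$, \emph{quasi-balanced} if $A$ can be taken with integer
entries, and \emph{balanced} if $A$ can be taken to be the identity.

A quasi-balanced domain with weights $m_1,\dots,m_n$ is the image, under the proper map
$z\mapsto(z_1^{m_1},\dots,z_n^{m_n})$, of its preimage, which is balanced. Theorem~\ref{T:main}
therefore gives a complete answer in the pseudoconvex case.

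\begin{corollary}\label{C:iff}
A complex manifold is a proper holomorphic image of a bounded pseudoconvex balanced domain if and
only if it is biholomorphic to a bounded pseudoconvex quasi-balanced domain.
\end{corollary}

The problem has been studied for particular source domains. For the Euclidean ball of dimension
$n\geq2$, the work of Rudin \cite{Ru}, completed by Bedford and Bell \cite{BB}, shows that the
images are the quotients of the ball by finite unitary reflection groups. These are
quasi-balanced by Chevalley's theorem. Bedford and Bell obtained a factorization through a finite
group of automorphisms for all simply connected, smoothly bounded, strongly pseudoconvex domains.
Meschiari \cite{Me} treated the irreducible bounded symmetric domains of classical type. For
general circular domains there are the theorems of Bell \cite{Be} and Kosi\'nski \cite{Ko} on
boundary behaviour, but these \emph{assume} that the target is circular or quasi-circular. We know
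of no earlier result that produces a circle action on the image of an arbitrary balanced domain,
even of the unit ball of an arbitrary norm. A compact analogue of Theorem~\ref{T:main} is
Lazarsfeld's theorem \cite{La} that a smooth finite image of a projective space is a projective
space.
\smallskip

Three points distinguish Theorem~\ref{T:main} from the factorization theorems.
\begin{itemize}
\item[$a)$] The map $F$ need not be the quotient map of a group. It can even happen that no
one-parameter group of automorphisms of $Y$ lifts to $D$; see Remark~\ref{rem:example}.
\item[$b)$] Nothing is assumed about $\partial D$ or about the boundary behaviour of $F$. The
Minkowski functional of $D$ may be discontinuous.
\item[$c)$] The target is an abstract manifold. That it is contractible, and that it embeds in
$\Cn$, are parts of the conclusion.
\end{itemize}

The symmetry of $Y$ is produced by averaging a vector field over the fibres of $F$. If $F$ has
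degree $d$ and $X$ is a holomorphic vector field on $D$, we set
\begin{equation}\label{E:trace}
 X^\flat(w):=\frac1d\sum_{F(z)=w}F'(z)X(z),
\end{equation}
where preimages are counted with multiplicity. This is a holomorphic vector field on $Y$, which we
call the \emph{trace} of $X$. A vector field is called \emph{semicomplete} here if its flow exists
for all positive times. Recall that a domain is \emph{hyperconvex} if it carries a continuous
plurisubharmonic function $u<0$ whose sublevel sets $\{u\leq-\eps\}$, $\eps>0$, are compact.

\begin{key}\label{K:key}
Let $D\subset\Cn$ be a bounded hyperconvex domain and let $F:D\to Y$ be a proper holomorphic map
onto a complex manifold. Then the trace of every semicomplete holomorphic vector field on $D$ is
semicomplete, and the trace of every complete one is complete.
\end{key}

Theorem~\ref{T:main} needs more than this lemma, because $D$ need not be hyperconvex and because
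a trace may vanish identically. The latter happens, for instance, for the rotation field of an
annulus under $z\mapsto z+1/z$. The proof runs as follows, with $X(z)=-Az$.
\begin{itemize}
\item We extend $F$ to a finite map from a hull $\wD$ of $D$ onto a normal complex space
$\wY\supset Y$.
\item A product formula for the flow $\psi_s$ of $X^\flat$ shows that this flow exists on $\wY$
for $\re s>0$ and that it preserves $Y$.
\item A Schwarz-type inequality on $D$ survives the passage to the limit in the product formula.
It shows that $\psi_t$ is strictly contracting for $t>0$.
\item The automorphisms $\psi_{i\theta}$ then generate a compact torus. This torus has a fixed
point for cohomological reasons, and linearization at that point gives the required domain.
\end{itemize}

The method also applies to domains without any rotational symmetry.

\begin{definition}
A bounded domain $D\ni0$ with $\mathcal{C}^2$ boundary is \emph{strictly starlike} if the vector
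$-z$ points strictly into $D$ at each $z\in\partial D$.
\end{definition}

After a translation, every bounded convex domain with $\mathcal{C}^2$ boundary is of this kind.

\begin{theorem}\label{T:star}
Let $D\subset\Cn$ be a bounded, strictly starlike, pseudoconvex domain with $\mathcal{C}^2$
boundary, and let $F:D\to Y$ be a proper holomorphic map onto a complex manifold. Then there are a
bounded domain $G\ni0$ in $\Cn$, biholomorphic to $Y$, and a one-parameter group $(g_t)$ of
polynomial automorphisms of $\Cn$ fixing $0$, such that $g_t(G)\subset G$ for $t\geq0$ and
$g_t\to0$ uniformly on $G$ as $t\to+\infty$. In particular, $Y$ is contractible.
\end{theorem}

\begin{remark}\label{rem:example}
Let $D=\{|z_1|^4+|z_2|^2<1\}$ and $Y=\{|w_1|+|w_2|<1\}$. Put $P(z)=(z_1^2,z_2)$ and
$Q(z)=(z_1^2,z_2^2)$. Let $\alpha$ be an automorphism of the unit ball that carries its slice
$\{z_1=0\}$ onto its slice $L=\{z_1+z_2=1/2\}$. Then $F=Q\circ\alpha\circ P$ maps $D$ properly
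onto $Y$, and $Q(L)$ is a component of its set of critical values. It is classical that the
identity component of $\operatorname{Aut}(Y)$ consists of the coordinate rotations. A one-parameter
group of these that lifts to $D$ must preserve $Q(L)$. If its weights are $a_1,a_2$, this means
that $a_1z_1+a_2z_2=0$ on $L$, so the group is trivial. Thus the theorem cannot be proved by
showing that a circle action on $D$ descends to $Y$.
\end{remark}

\begin{remark}
We have not been able to prove Theorem~\ref{T:star} for convex domains with corners. The Key Lemma
applies to them, but the Hopf-type condition (H) of Section~\ref{S:essn} can fail.
\end{remark}

Section~\ref{S:primer} recalls the facts about finite maps that we use and proves the product
formula. Section~\ref{S:hull} constructs $\wD$ and extends $F$ to it. Section~\ref{S:essn} contains
the proof of the Key Lemma and the remaining preparatory results. The two theorems are proved in
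Sections~\ref{S:main} and~\ref{S:star}. An application to boundary regularity is given at the end
of Section~\ref{S:main}.

\section{A primer on finite maps and traces}\label{S:primer}

We refer to \cite{GR} for analytic coverings and normalization. Let
$\Sym^d(\Cn)$ be the space of unordered $d$-tuples of points of $\Cn$. We regard it as a closed
algebraic subvariety of some $\C^N$, embedded by generators of the algebra of symmetric
polynomials. For $E\subset\Cn$, we write $\Sym^d(E)$ for the set of tuples all of whose entries lie
in $E$.

In this section, $D\subset\Cn$ is a bounded domain and $F:D\to Y$ is a proper holomorphic map onto
a \emph{normal complex space}. The fibres of $F$ are compact analytic subsets of $D$ and hence
finite. So $F$ is an analytic covering of some degree $d$. We denote by $z_1(w),\dots,z_d(w)$ the
points of $F^{-1}(w)$, listed with multiplicity. If $f$ is holomorphic on $F^{-1}(V)$, with
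$V\subset Y$ open, then $\sum_jf(z_j(w))$ is holomorphic on $V$. Therefore the \emph{fibre map}
\[
 \iota:Y\to\Sym^d(D)\subset\C^N,\qquad \iota(w)=[z_1(w),\dots,z_d(w)],
\]
is holomorphic. It is bounded and injective, and it is proper as a map into $\Sym^d(D)$. In
particular, it is a homeomorphism onto its image.

For a holomorphic vector field $X$ on $D$, the formula
\[
 (X^\flat g)(w)=\frac1d\sum_{j=1}^d X(g\circ F)(z_j(w))
\]
defines a derivation of the sheaf $\mathcal{O}_Y$, that is, a holomorphic vector field on $Y$. In
a local embedding of $Y$ it is given by \eqref{E:trace}. Such a field has a local holomorphic flow
\cite{Ka}. We write $\varphi_t$ for the flow of $X$ and $\psi_t$ for that of $X^\flat$. When $X$ is
semicomplete we define, for $\sigma\geq0$ and functions $f$ on $Y$,
\[
 (T_\sigma f)(w):=\frac1d\sum_{j=1}^d f\big(F(\varphi_\sigma(z_j(w)))\big).
\]
The operator $T_\sigma$ is linear and positive, and it fixes the constants. It preserves
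continuity and holomorphicity. If $Y$ is a manifold, it also preserves the class of continuous
plurisubharmonic functions, since for such functions an analytic set is removable.

The next lemma is a product formula of the kind introduced by Chernoff \cite{Ch}. For
single-valued maps, product formulas are a familiar way of adding semicomplete fields; see
\cite{AB}.

\begin{lemma}\label{L:prod}
Let $w\in Y$ and $t>0$, and suppose that $\psi_s(w)$ is defined for $0\leq s\leq t$.
\begin{itemize}
\item[$i)$] Let $W$ be a neighbourhood of $\psi_t(w)$. For all large $m$ there are points
$w=w_0,w_1,\dots,w_m$, with $w_m\in W$, such that $w_{k+1}=F(\varphi_{t/m}(\zeta_k))$ for some
$\zeta_k\in F^{-1}(w_k)$.
\item[$ii)$] If $X$ is semicomplete, then $(T_{t/m}^{\,m}f)(w)\to f(\psi_t(w))$ for every bounded
continuous function $f$ on $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a function on $Y$ smooth if it is the restriction of a smooth function in local embeddings.
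Choose a smooth function $\chi$ with $0\leq\chi\leq1$ and $\chi(w)=1$. Take its support compact
and so small that the flow exists near it up to time $t$, and that
$\psi_t(\operatorname{supp}\chi)\subset W$. For $0\leq s\leq t$ let $\chi_s=\chi\circ\psi_s^{-1}$,
extended by zero. This is a smooth function of both variables, and all the supports lie in one
compact set $L$. Viewing vectors as real tangent vectors in a local embedding, we have
\begin{equation}\label{E:transport}
 \partial_s\chi_s+d\chi_s(X^\flat)=0.
\end{equation}
For $z$ in the compact set $F^{-1}(L)$, $y=F(z)$ and small $\sigma>0$ with $s+\sigma\leq t$,
Taylor's formula gives, uniformly,
\[
 \chi_{s+\sigma}\big(F(\varphi_\sigma(z))\big)
 =\chi_s(y)+\sigma\big(\partial_s\chi_s(y)+d\chi_s(y)(F'(z)X(z))\big)+O(\sigma^2).
\]
We average over the fibre of $y$. The first-order term disappears by \eqref{E:trace} and
\eqref{E:transport}, and so
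\begin{equation}\label{E:step}
 \frac1d\sum_{j=1}^d\chi_{s+\sigma}\big(F(\varphi_\sigma(z_j(y)))\big)\geq\chi_s(y)-C\sigma^2,
 \qquad y\in L.
\end{equation}

Put $\sigma=t/m$, with $m>Ct^2$ large. Choosing the largest term of \eqref{E:step} at each stage,
we obtain points $w_k$ with $\chi_{k\sigma}(w_k)\geq1-Ck\sigma^2>0$. These points lie in $L$, so
the construction can be continued, and $w_m\in W$. This proves $i)$.

If $X$ is semicomplete, then \eqref{E:step} holds trivially for $y\notin L$ as well. Iterating it
gives $(T_\sigma^m\chi_t)(w)\geq1-Ct^2/m$. Now $f\mapsto(T_\sigma^mf)(w)$ is integration against a
probability measure, and we have shown that the measure of $W$ tends to $1$. As $W$ is arbitrary,
$ii)$ follows.
\end{proof}

\section{The hull of a weighted balanced domain}\label{S:hull}

Throughout this section, $D$ is a bounded $A$-balanced domain. A polynomial $P$ is
\emph{homogeneous of weight $\nu$} if $P(e^{sA}z)=e^{\nu s}P(z)$. We call $P$ \emph{admissible} if
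it is homogeneous of some weight $\nu>0$ and $|P|\leq1$ on $D$. Define
\[
 h_0:=\sup\big\{|P|^{1/\nu}:P\text{ is admissible of weight }\nu\big\},
\]
and let $h$ be the upper semicontinuous regularization of $h_0$. We have $h_0\leq1$ on $D$ and
$h_0(e^{sA}z)=e^{\re s}h_0(z)$. So $h_0$ is locally bounded, and $h$ is a plurisubharmonic function
on $\Cn$ with the same homogeneity. Set
\[
 K:=\{h_0\leq1\},\qquad \wD:=\{h<1\}.
\]
The set $K$ is compact, since suitable multiples of the coordinates are admissible. The set $\wD$
is an $A$-balanced domain contained in $K$. If $z$ is an interior point of $K$, then so is
$e^{\eps A}z$ for small $\eps>0$, whence $h(z)\leq e^{-\eps}$. Thus
\begin{equation}\label{E:int}
 D\subset\operatorname{int}K=\wD.
\end{equation}

\begin{lemma}\label{L:ext}
Let $f\in H^\infty(D)$, and let $\sum_\nu f_\nu$ be its Taylor series at $0$, grouped by weights.
Then $|f_\nu|\leq\|f\|_\infty h_0^\nu$ for $\nu>0$. The series converges on $\wD$ to a holomorphic
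extension of $f$ with the same supremum norm.
\end{lemma}

\begin{proof}
Fix $z\in D$. The function $g(s)=f(e^{-sA}z)$ is bounded and holomorphic for $\re s>0$. For large
$\re s$ it is the sum of the absolutely convergent series $\sum_\nu e^{-\nu s}f_\nu(z)$. So, for
large $x$,
\[
 f_\nu(z)=\lim_{R\to\infty}\frac1{2R}\int_{-R}^Re^{\nu(x+iy)}g(x+iy)\,dy.
\]
By Cauchy's theorem the limit does not depend on $x>0$. Letting $x\to0$ gives
$|f_\nu|\leq\|f\|_\infty$ on $D$, and hence the first assertion.

The number of weights not exceeding $R$ is $O(R^n)$, so $\sum_\nu r^\nu<\infty$ for $0<r<1$. The
series therefore converges locally uniformly on $\wD$. Its sum agrees with $f$ near $0$, and thus
on $D$. Its value at $z\in\wD$ is at most $C(z)\|f\|_\infty$ in modulus. Applying this to the
powers of $f$ shows that $C(z)$ can be replaced by $1$.
\end{proof}

For an admissible $P$ and $k\geq1$, let $p_{P,k}$ be the polynomial function
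$[\xi_1,\dots,\xi_d]\mapsto\sum_jP(\xi_j)^k$ on $\Sym^d(\Cn)$. Complex numbers with bounded power
sums have modulus at most $1$. Therefore
\begin{equation}\label{E:power}
 \xi\in\Sym^d(K)\iff|p_{P,k}(\xi)|\leq d\ \text{ for all admissible $P$ and all $k$}.
\end{equation}

\begin{lemma}\label{L:inside}
Let $W$ be a connected complex manifold and let $\GG:W\to\Sym^d(\Cn)$ be a holomorphic map with
values in $\Sym^d(K)$. Suppose that, on some non-empty open set, $\GG=[g_1,\dots,g_d]$ for
holomorphic submersions $g_j$ into $\Cn$. Then $\GG(W)\subset\Sym^d(\wD)$.
\end{lemma}

\begin{proof}
Outside a proper analytic subset of $W$, the map $\GG$ splits locally into holomorphic branches.
The complement of that subset is connected, so each branch is an analytic continuation of some
$g_j$. Each branch is thus a submersion almost everywhere. At such points it is open, and so its
value lies in $\operatorname{int}K=\wD$.

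Let $H(x)$ be the maximum of $h$ over the entries of $\GG(x)$. If $h$ were continuous, $H$ would be
continuous and plurisubharmonic outside an analytic set, and hence plurisubharmonic on $W$. In
general, $h$ is a decreasing limit of smooth plurisubharmonic functions on $\Cn$, so the same
conclusion holds. We have shown that $H<1$ almost everywhere. It follows that $H\leq1$
everywhere, and then that $H<1$ by the maximum principle.
\end{proof}

We can now extend proper maps to $\wD$. For envelopes of holomorphy, results of this type go back
to Kerner \cite{Ke}.

\begin{proposition}\label{P:extend}
Let $F:D\to Y$ be a proper holomorphic map of degree $d$ onto a complex manifold. Then $Y$ is an
open subset of a normal complex space $\wY$, and $F$ extends to a proper holomorphic surjection
$\wF:\wD\to\wY$ of degree $d$ with $\wF^{-1}(Y)=D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:ext}, the bounded map $\iota\circ F$ extends to a holomorphic map
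$\Phi:\wD\to\C^N$. By the identity theorem, $\Phi$ takes values in $\Sym^d(\Cn)$, and
\begin{equation}\label{E:entry}
 z\text{ is an entry of }\Phi(z)\text{ for every }z\in\wD.
\end{equation}
The functions $p_{P,k}\circ\Phi$ are bounded by $d$ on $D$, and hence on $\wD$. So $\Phi$ takes
values in $\Sym^d(K)$, by \eqref{E:power}. Near a point of $D$ lying over a regular value of $F$,
the branches of $\Phi$ are local biholomorphisms. Lemma~\ref{L:inside} now gives
$\Phi(\wD)\subset\Sym^d(\wD)$.

By \eqref{E:entry}, the map $\Phi:\wD\to\Sym^d(\wD)$ is proper and has finite fibres. By Remmert's
theorem, its image $Z$ is an irreducible analytic set. Let $\pi:\wY\to Z$ be the normalization.
Then $\Phi$ lifts to a finite surjection $\wF:\wD\to\wY$.

Put $Z_0=Z\cap\Sym^d(D)$, which is open in $Z$. By \eqref{E:entry} we have $\Phi^{-1}(Z_0)=D$, and
so $Z_0=\iota(Y)$. The map $\iota:Y\to Z_0$ is a holomorphic homeomorphism from a manifold, and is
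therefore the normalization of $Z_0$. This identifies $Y$ with $\pi^{-1}(Z_0)$. Under this
identification $\wF|_D=F$ and $\wF^{-1}(Y)=D$. In particular, $\wF$ has degree $d$.
\end{proof}

\section{Some essential propositions}\label{S:essn}

Let $D\subset\Cn$ be a bounded domain, which we may assume contains $0$. Let $F:D\to Y$ be a proper
holomorphic map onto a complex \emph{manifold}, and let $X$ be a semicomplete holomorphic vector
field on $D$. Fix a chart centred at $F(0)$ whose image contains the closed ball of radius $3$, and
let $B_r\subset Y$ be the coordinate ball of radius $r$. As $F^{-1}(\overline{B}_2)$ is compact,
there is a $C_0>0$ such that, for all small $\sigma>0$,
\begin{equation}\label{E:speed}
 |F(\varphi_\sigma(z))-F(z)|\leq C_0\sigma\qquad\text{for }z\in F^{-1}(B_2).
\end{equation}
We put $t_0:=1/C_0$. For $1\leq r\leq2$, let $\PP_r$ be the class of bounded continuous
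plurisubharmonic functions $v\leq0$ on $Y$ such that $v\leq-1$ on $B_r$. By \eqref{E:speed},
\begin{equation}\label{E:class}
 T_\sigma(\PP_r)\subset\PP_{r-C_0\sigma}\qquad\text{if $\sigma$ is small and }r-C_0\sigma\geq1.
\end{equation}

\begin{proof}[The proof of the Key Lemma]
Let $u_0$ be a function on $D$ as in the definition of hyperconvexity. Then
$u(w)=\max_ju_0(z_j(w))$ has the same properties on $Y$. After multiplying it by a constant, we may
assume that $u\in\PP_2$. Let $\omega$ be the upper semicontinuous regularization of
$\sup\{v:v\in\PP_1\}$. It is plurisubharmonic, with $\omega\leq0$ on $Y$ and $\omega\leq-1$ on
$B_1$. By the maximum principle, $\omega<0$.

Suppose that $0<t\leq t_0$ and that the trajectory of $w$ exists up to time $t$. By
\eqref{E:class}, $T_{t/m}^{\,m}u\in\PP_1$ for large $m$. Lemma~\ref{L:prod} then gives
\[
 u(\psi_t(w))\leq\omega(w)<0.
\]
So the trajectory stays in a compact set as long as $t\leq t_0$, and it must exist beyond time
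$t_0$. Since $t_0$ does not depend on $w$, the field $X^\flat$ is semicomplete. If $X$ is complete,
we apply this to $X$ and to $-X$.
\end{proof}

To obtain strict contraction we use the following condition on $X$.
\begin{itemize}
\item[(H)] For each neighbourhood $U\subset D$ of $0$ there are $c,\sigma_0>0$ with this property:
if $v\leq0$ is continuous and plurisubharmonic on $D$, and $v\leq-1$ on $U$, then
$v\circ\varphi_\sigma\leq-c\sigma$ on $D$ for $0<\sigma\leq\sigma_0$.
\end{itemize}
It is essential that the gain be linear in $\sigma$, because we shall add up $m$ gains obtained
over time intervals of length $t_0/m$.

\begin{proposition}\label{P:contract}
Suppose that $X$ satisfies {\rm(H)} and that $X^\flat$ is semicomplete. Then:
\begin{itemize}
\item[$i)$] there is a $q\in(0,1)$ such that $v\circ\psi_{t_0}\leq-q$ on $Y$ for every
$v\in\PP_2$;
\item[$ii)$] the diameter of $\iota(\psi_t(Y))\subset\C^N$ tends to $0$ as $t\to+\infty$.
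\end{itemize}
\end{proposition}

\begin{proof}
Let $c$ be the constant that (H) provides for $U=F^{-1}(B_1)$, and let $\sigma=t_0/m$ with $m$
large. Suppose that $v\in\PP_r$, where $r-C_0\sigma\geq1$. Applying (H) to $v\circ F$ gives
$T_\sigma v\leq-c\sigma$ on $Y$. Together with \eqref{E:class}, this shows that
\[
 v':=\frac{T_\sigma v+c\sigma}{1-c\sigma}\in\PP_{r-C_0\sigma},
 \qquad\text{and}\qquad T_\sigma(1+v)=(1-c\sigma)(1+v').
\]
Starting from $v\in\PP_2$, we can repeat this $m$ times. We obtain
\[
 1+T_\sigma^mv\leq(1-c\sigma)^m\leq e^{-ct_0}.
\]
Lemma~\ref{L:prod} now gives $i)$ with $q=1-e^{-ct_0}$.

By Harnack's inequality there is an $\eta\in(0,1)$ such that every non-negative pluriharmonic
function on $Y$ whose value at $F(0)$ is at least $1/2$ is at least $\eta$ on $B_2$. Let $u$ be
pluriharmonic on $Y$ with $0\leq u\leq1$. Then one of $-u/\eta$ and $(u-1)/\eta$ belongs to
$\PP_2$. By $i)$, the oscillation of $u\circ\psi_{t_0}$ is at most $1-q\eta$. Thus composition with
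$\psi_{t_0}$ multiplies the oscillation of every bounded pluriharmonic function by a factor of at
most $1-q\eta$. We apply this repeatedly to the real coordinates of $\iota$. Since the sets
$\psi_t(Y)$ decrease as $t$ increases, $ii)$ follows.
\end{proof}

We shall also need a classical fixed point theorem for torus actions; see \cite{Br}. We include
the usual argument with the Gysin sequence, to make clear that compactness of the manifold is not
required.

\begin{lemma}\label{L:fixed}
Let a compact torus $\TT$ act smoothly on a connected manifold $Y$ with $H^k(Y;\R)=0$ for all
$k\geq1$. Then every vector field $\xi$ induced by an element of the Lie algebra of $\TT$ has a
zero.
\end{lemma}

\begin{proof}
Suppose that $\xi$ has no zero. An invariant Riemannian metric gives an invariant $1$-form
$\vartheta$ with $\vartheta(\xi)=1$. Let $\Omega^*$ be the complex of $\TT$-invariant forms, whose
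cohomology is $H^*(Y;\R)$. Let $\Omega_b^*$ be the subcomplex annihilated by the contraction
$i_\xi$. The sequence
\[
 0\longrightarrow\Omega_b^k\longrightarrow\Omega^k\xrightarrow{\ i_\xi\ }\Omega_b^{k-1}
 \longrightarrow0
\]
is exact, because $i_\xi(\vartheta\wedge\beta)=\beta$ for $\beta\in\Omega_b^{k-1}$. On invariant
forms $i_\xi$ anticommutes with $d$. The long exact sequence therefore gives
$H^{k-1}(\Omega_b)\cong H^{k+1}(\Omega_b)$ for all $k\geq1$. As $H^0(\Omega_b)=\R$, all the even
cohomology groups of $\Omega_b$ are non-zero. This is impossible in degrees greater than
$\dim_\R Y$.
\end{proof}

Finally, we record two standard results.

\begin{result}[see \cite{Kob}, Chapter~5]\label{R:aut}
If bounded holomorphic functions separate the points of a connected complex manifold $Y$, then $Y$
is Kobayashi hyperbolic, and $\operatorname{Aut}(Y)$ is a Lie group that acts smoothly and properly
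on $Y$. A compact subgroup that fixes a point acts linearly in a suitable holomorphic chart centred
at that point.
\end{result}

\begin{result}[Poincar\'e--Dulac; see \cite{IY}, Section~5]\label{R:PD}
Suppose that a holomorphic vector field has a zero at which all the eigenvalues of its linear part
have negative real part. Then, in a suitable chart centred at that zero, it coincides with a
polynomial vector field whose flow is a group of polynomial automorphisms of $\Cn$.
\end{result}

\section{The proof of Theorem~\ref{T:main}}\label{S:main}

Let $D$ be $A$-balanced and put $X(z)=-Az$, so that $\varphi_s=e^{-sA}$. Let $\wF:\wD\to\wY$ be
given by Proposition~\ref{P:extend}. The fibre map of $\wF$ and the trace of $X$ under $\wF$
extend the corresponding objects for $F$, and we keep the notation $\iota$ and $X^\flat$ for them.
For complex $s$, we denote by $\psi_s$ the time-one map of $sX^\flat$, wherever it is defined. Let
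$\HH=\{s\in\C:\re s>0\}$.
\smallskip

\noindent{\bf Step 1.} \emph{The map $\psi_s$ is defined on all of $\wY$ for $s\in\HH$.}

\noindent For $s\in\HH$ the field $sX$ is semicomplete on $\wD$. We define $T_s$ on $\wY$ by the
formula of Section~\ref{S:primer}, using $\varphi_s=e^{-sA}$. If $f\in H^\infty(\wY)$, the
functions
\[
 (s,z)\longmapsto(T_{s/m}^{\,m}f)(\wF(z))
\]
are holomorphic on $\HH\times\wD$ and bounded by $\|f\|_\infty$. By Lemma~\ref{L:prod}, they
converge to $f(\psi_s(\wF(z)))$ at each point where $\psi_s(\wF(z))$ is defined. Such points form a
non-empty open set. By Vitali's theorem, the functions converge on all of $\HH\times\wD$ to a
holomorphic function $\widehat f$, and $|\widehat f|\leq\|f\|_\infty$.

Applying this to the components of $\iota$, we get a holomorphic map $\GG:\HH\times\wD\to\C^N$
such that
\begin{equation}\label{E:G}
 \GG(s,z)=\iota\big(\psi_s(\wF(z))\big)\quad\text{whenever the right-hand side is defined.}
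\end{equation}
By the identity theorem, $\GG$ takes values in $\Sym^d(\Cn)$. For the same reason,
$p_{P,k}\circ\GG=\widehat f$ for $f=p_{P,k}\circ\iota$, and this $f$ is bounded by $d$. By
\eqref{E:power}, $\GG$ takes values in $\Sym^d(K)$. Near a generic point at which \eqref{E:G}
holds, the branches of $\GG$ are the branches of $\wF^{-1}\circ\psi_s\circ\wF$, which are local
biholomorphisms in $z$. Hence, by Lemma~\ref{L:inside},
\[
 \GG(\HH\times\wD)\subset\Sym^d(\wD).
\]

Now suppose that the trajectory of $sX^\flat$ through $w=\wF(z)$ had a finite maximal time of
existence $\tau>0$. As $t\uparrow\tau$,
\[
 \iota(\psi_{ts}(w))=\GG(ts,z)\longrightarrow\GG(\tau s,z)\in\Sym^d(\wD).
\]
Since $\iota:\wY\to\Sym^d(\wD)$ is proper, the trajectory stays in a compact subset of $\wY$. This
contradicts the maximality of $\tau$. So $(\psi_s)_{s\in\HH}$ is a semigroup of injective
holomorphic self-maps of $\wY$, and $s\mapsto\psi_s(w)$ is a complex integral curve of $X^\flat$.
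\smallskip

\noindent{\bf Step 2.} \emph{The flow preserves $Y$ and extends to $\re s=0$.}

\noindent The set $E=\wY\setminus Y$ is closed, and $\wF^{-1}(E)=\wD\setminus D$. Let $s\in\HH$ and
$w\in\wY$, and suppose that $\psi_s(w)\in E$. The trajectory of $-sX^\flat$ leads from $\psi_s(w)$
to $w$ in time $1$. We apply part $i)$ of Lemma~\ref{L:prod} to the field $-sX$. Its local flow
$e^{\sigma sA}$, $\sigma>0$, preserves the complement of $D$, because $D$ is $A$-balanced. So all
the points $w_k$ given by that lemma lie in $E$. Every neighbourhood of $w$ thus meets $E$, and
$w\in E$. This proves that $\psi_s(Y)\subset Y$.

From now on we work on $Y$ alone. Given $w\in Y$, we can write $w=\psi_\eps(w')$ with $w'\in Y$ and
$\eps>0$ small. Then $\theta\mapsto\psi_{\eps+i\theta}(w')$, $\theta\in\R$, is an integral curve of
$iX^\flat$ through $w$. Hence $iX^\flat$ is complete on $Y$, and $(\psi_{i\theta})_{\theta\in\R}$
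is a one-parameter subgroup of $\operatorname{Aut}(Y)$. It commutes with every $\psi_s$.
\smallskip

\noindent{\bf Step 3.} \emph{The operator $f\mapsto f\circ\psi_{t_0}$ is compact on $H^\infty(Y)$.}

\noindent We first check (H). Given $U$, choose $\sigma_0$ such that $e^{-sA}D\subset U$ for
$\re s\geq\sigma_0$. If $v$ is as in (H) and $z\in D$, then $s\mapsto v(e^{-sA}z)$ is subharmonic
and non-positive on $\HH$, and it is at most $-1$ for $\re s\geq\sigma_0$. The three-lines theorem
gives $v(e^{-\sigma A}z)\leq-\sigma/\sigma_0$ for $0<\sigma\leq\sigma_0$. So
Proposition~\ref{P:contract} applies.

Choose $b\in(0,1)$ with $h\leq b$ on the compact set $F^{-1}(\overline{B}_2)$. This is possible by
\eqref{E:int}. For each admissible $P$ of weight $\nu$, the function
\[
 w\longmapsto\frac{\max_j|P(z_j(w))|^{1/\nu}-1}{1-b}
\]
belongs to $\PP_2$. By part $i)$ of Proposition~\ref{P:contract},
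\[
 h_0\leq r:=1-q(1-b)<1\qquad\text{on }S:=F^{-1}(\psi_{t_0}(Y)).
\]
Let $f\in H^\infty(Y)$ with $\|f\|_\infty\leq1$, and expand $f\circ F=\sum_\nu g_\nu$ as in
Lemma~\ref{L:ext}. Then $|g_\nu|\leq r^\nu$ on $S$, and $\sum_\nu r^\nu<\infty$. Moreover, each
$g_\nu$ lies in a fixed bounded subset of a finite-dimensional space. So the functions
$(f\circ F)|_S$ form a totally bounded set in the supremum norm. The same is then true of the
functions $f\circ\psi_{t_0}$ on $Y$.
\smallskip

\noindent{\bf Step 4.} \emph{The field $X^\flat$ has a zero in $Y$.}

\noindent By Step 3, the maps $\iota\circ\psi_{i\theta}\circ\psi_{t_0}$, $\theta\in\R$, form a
relatively compact set in the supremum norm. Choose $\theta_k$ along which they converge, and such
that $\tau_k:=\theta_{k+1}-\theta_k\to+\infty$. Each $\psi_{i\theta_k}$ is a bijection of $Y$ that
commutes with $\psi_{t_0}$. Therefore
\[
 \sup_Y\big|\iota\circ\psi_{i\tau_k}\circ\psi_{t_0}-\iota\circ\psi_{t_0}\big|\longrightarrow0.
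\]
As $\iota$ is a homeomorphism onto its image, $\psi_{i\tau_k}(y)\to y$ for each
$y\in\psi_{t_0}(Y)$.

The components of $\iota$ are bounded and separate points, so Result~\ref{R:aut} applies. Since
$\operatorname{Aut}(Y)$ acts properly, the homomorphism $\theta\mapsto\psi_{i\theta}$ is not a
proper map. A one-parameter subgroup of a Lie group that is not a proper map has compact closure.
So the closure of $\{\psi_{i\theta}\}$ is a compact torus $\TT$.

Next, $H^k(Y;\R)=0$ for $k\geq1$. Indeed, let $\alpha$ be a closed $k$-form on $Y$. The domain $D$
is contractible, so $F^*\alpha$ is exact. Pushing forward by the proper map $F$, we find that the
current $F_*F^*\alpha=(\deg F)\,\alpha$ is exact. Hence $\alpha$ is exact as a form.

By Lemma~\ref{L:fixed}, the field $iX^\flat$ vanishes at some point $o\in Y$. This point is fixed
by $\TT$ and by all the maps $\psi_s$.
\smallskip

\noindent{\bf Step 5.} \emph{Completing the proof.}

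\noindent We have $o\in\psi_t(Y)$ for all $t\geq0$, and $\iota$ is a homeomorphism onto its image.
So part $ii)$ of Proposition~\ref{P:contract} shows that $\psi_t\to o$ uniformly on $Y$.

By Result~\ref{R:aut}, there is a chart $\kappa$ centred at $o$, with bounded image, in which $\TT$
acts by diagonal unitary matrices. In this chart $X^\flat$ is the field $-B\zeta$, where $B$ is a
real diagonal matrix. Since $e^{-tB}=\psi_t'(o)\to0$, the entries of $B$ are positive. Choose $t_1$
so large that $\psi_{t_1}(Y)$ lies in the domain of $\kappa$, and put
\[
 \Psi:=\kappa\circ\psi_{t_1},\qquad G:=\Psi(Y).
\]
The map $\Psi$ is injective and holomorphic. It is thus a biholomorphism onto the bounded domain
$G$, which contains $0$. It carries $X^\flat$ to $-B\zeta$, so that
$\Psi\circ\psi_s=e^{-sB}\Psi$ for $\re s\geq0$. Hence $G$ is $B$-balanced.

The closure of $\{e^{i\theta B}\}$ is a subtorus of the diagonal torus, and it preserves $G$. Its
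Lie algebra is a rational subspace, in which the rational points are dense. So there is a diagonal
matrix $M$ with positive integer entries such that
\begin{equation}\label{E:circ}
 e^{i\theta M}G=G\qquad\text{for all }\theta\in\R.
\end{equation}

Finally, suppose that $D$ is pseudoconvex, and let $u_0$ be a continuous plurisubharmonic
exhaustion function on $D$. Then $\max_ju_0(z_j(w))$ is such a function on $Y$, so $G$ is
pseudoconvex. Consider the set of $\zeta\in G$ for which the disc
$\{\lambda^M\zeta:|\lambda|\leq1\}$ lies in $G$. It is open and contains $0$. It is closed in $G$,
by \eqref{E:circ} and the continuity principle. So it is all of $G$, and $G$ is quasi-balanced.
\qed
\medskip

Theorem~\ref{T:main} allows us to drop the hypothesis on the target from the following extension
theorem, which Bell proved for circular domains.

\begin{result}[Bell \cite{Be}, Kosi\'nski \cite{Ko}]\label{R:bell}
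Let $D$ and $G$ be bounded domains in $\Cn$. Suppose that $0\in G$ and that \eqref{E:circ} holds
for a diagonal matrix $M$ with positive integer entries. Suppose also that, for each compact
$E\subset D$, the Bergman kernel functions $K_D(\,\cdot\,,\xi)$, $\xi\in E$, extend holomorphically
to a common neighbourhood of $\overline D$. Then every proper holomorphic map $D\to G$ extends
holomorphically to a neighbourhood of $\overline D$.
\end{result}

\begin{corollary}
Let $D$ be a bounded balanced domain with continuous Minkowski functional, and let $F:D\to Y$ be a
proper holomorphic map onto a complex manifold. Then there is a biholomorphism $\Psi$ of $Y$ onto a
bounded domain in $\Cn$ such that $\Psi\circ F$ extends holomorphically to a neighbourhood of
$\overline D$.
\end{corollary}

\begin{proof}
Take $\Psi$ as in Step 5. The hypothesis on $K_D$ follows, as in \cite[Section~4]{BJ}, from the
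identity $K_D(z,\xi)=K_D(rz,\xi/r)$, valid for $r<1$ and $\xi\in rD$, together with the inclusion
$\overline D\subset r^{-1}D$. Now apply Result~\ref{R:bell}.
\end{proof}

\section{The proof of Theorem~\ref{T:star}}\label{S:star}

Let $X(z)=-z$, and let $\delta$ denote the distance to $\partial D$. By strict starlikeness,
$\delta$ increases along the flow of $X$ at a rate bounded below in a collar of $\partial D$. So $X$
is semicomplete, and there is a $c_1>0$ such that $\delta(e^{-\sigma}z)\geq c_1\sigma$ for all
$z\in D$ and all small $\sigma>0$.

Let $U$ and $v$ be as in (H). We compare $v$ with the harmonic function that vanishes on
$\partial D$ and equals $-1$ on the boundary of a small closed ball in $U$. The Hopf lemma gives
$v\leq-c_2\delta$, where $c_2>0$ depends only on $U$ and $D$. Hence (H) holds with $c=c_1c_2$.

A bounded pseudoconvex domain with $\mathcal{C}^1$ boundary is hyperconvex \cite{KR}. By the Key
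Lemma, $X^\flat$ is semicomplete, and so Proposition~\ref{P:contract} applies. Part $i)$, applied
to the function $u$ from the proof of the Key Lemma, shows that $\psi_{t_0}(Y)$ is relatively
compact in $Y$. The sets $\overline{\psi_t(Y)}$, $t\geq t_0$, are therefore compact and nested. By
part $ii)$ and the injectivity of $\iota$, their intersection is a single point $o$. Each $\psi_s$
maps this intersection into itself. So $o$ is a zero of $X^\flat$, and $\psi_t\to o$ uniformly on
$Y$.

In particular $\psi_t'(o)\to0$, which means that the eigenvalues of the linear part of $X^\flat$ at
$o$ have negative real part. Let $\kappa$ be a chart as in Result~\ref{R:PD}, with bounded image,
and let $(g_t)$ be the flow of the resulting polynomial vector field. Choose $t_1$ such that
$\psi_{t_1}(Y)$ lies in the domain of $\kappa$. Then $\Psi=\kappa\circ\psi_{t_1}$ is a
biholomorphism of $Y$ onto a bounded domain $G\ni0$, and
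\[
 \Psi\circ\psi_t=g_t\circ\Psi\qquad\text{for }t\geq0.
\]
Thus $g_t(G)\subset G$ for $t\geq0$, and $g_t\to0$ uniformly on $G$. The maps $g_t$,
$0\leq t\leq\infty$, form a contraction of $G$ to the origin. \qed

\end{document}
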